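\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}

\title{Deep nests in degree 9: a proof without cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hilbert's sixteenth problem asks how the ovals of a real plane algebraic curve
can be arranged. Fiedler-Le Touz\'e proved, with pencils of rational cubics,
that an $M$-curve of degree 9 with a nest of depth 3 and no empty outer oval
has an even number of inner ovals. She also listed the complex schemes that
such a curve may have. We give a short proof of both theorems. It uses
Orevkov's orientation formulas, one linear relation between the signs of the
ovals, and one intersection count with a conic.
\end{abstract}

\section{Introduction}

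Let $C_m$ be a non-singular real plane algebraic curve of odd degree $m=2k+1$.
Its real part $\mathbb{R}C_m\subset\mathbb{R}P^2$ consists of a one-sided
circle $\mathcal{J}$, the {\em pseudo-line}, and of at most $(m-1)(m-2)/2$
{\em ovals}. When this bound is attained, $C_m$ is an {\em $M$-curve}. Each
oval bounds a disc, its {\em interior}, and is {\em empty\/} if there is no
oval in this disc. A {\em nest of depth $d$\/} is a sequence of $d$ ovals, each
inside the next; it is {\em deep\/} if $d=k-1$.

The isotopy type of $\mathbb{R}C_m$ is its {\em real scheme}. In Viro's
notation, an integer $n$ denotes $n$ empty ovals, $1\langle X\rangle$ denotes
an oval surrounding the arrangement $X$, and $\amalg$ places arrangements side
by side. This note concerns the $M$-curves of degree 9 with real scheme
\begin{equation}\label{scheme}
\langle\mathcal{J}\amalg 1\langle\beta\amalg 1\langle\gamma\rangle\rangle\rangle,
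\qquad \beta+\gamma=26,\quad \gamma\geq 1 .
\end{equation}
(The condition $\gamma\geq1$ says that there is a deep nest.)
Fiedler-Le Touz\'e \cite{flt} proved that $\gamma$ must be even. As she
records, Korchagin had excluded $\beta=1,3,25$ earlier.

Her proof, the only one we know of, has two cases, according to whether the
curve has an {\em $O_1$-jump\/} (Definition 1 below). Most of the work goes
into the case without jump, where she bounds the sum of the signs of the
$\beta$ ovals. This takes a classification of configurations of six points, a
Cremona transformation and three pencils of rational cubics
\cite[Lemmas 3 and 4]{flt}.

We keep her two cases and make two simplifications. First, divisibility by 3
makes that bound unnecessary, so the cubics disappear. Second, what is still
needed in each case follows by adding up instances of a single linear relation
(Lemma 1). There is no need for Fiedler chains, for jumps over $\mathcal{J}$,
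or for a cyclic ordering of all the empty ovals.

Several ingredients come from earlier work. The conclusions of our Lemmas 2 and
3 are contained in \cite[Lemmas 1 and 2]{flt}; we give them different and
complete proofs. Our conic is the one used in \cite{flt}. Before that, Orevkov
\cite[Lemmas 2.2, 2.3 and Theorem 2.6]{or2} had combined the orientation
formulas with a similar alternative and a similar conic, for curves having
empty outer ovals. Lemma 1 is a summed form of Fiedler's alternation rule
\cite{fi}. We prove it directly, as a variant of Viro's formula \cite{vi} for
the rotation number of an affine curve.

We recall the definition of the signs. If $C_m$ is an $M$-curve, then
$\mathbb{R}C_m$ cuts the complex curve $\mathbb{C}C_m$ into two halves. Fix one
of them, and give $\mathbb{R}C_m$ the boundary orientation, called the
{\em complex orientation}. In the homology of the M\"obius band outside an oval
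$O$ one has $[O]=-2s(O)[\mathcal{J}]$, where $s(O)=\pm1$ is the {\em sign\/} of
$O$. Thus two ovals have the same sign exactly when they turn the same way in
the disc $\mathbb{R}P^2\setminus\mathcal{J}$. The real scheme together with the
signs is the {\em complex scheme}.

Besides B\'ezout's theorem and Hopf's theorem on turning tangents, the proof
uses only the following general result \cite[Theorem 1.5A]{or1}. We state it in
the form in which it is also used in \cite{flt}.

\begin{description}
\item[Orevkov formulas:]
{\em Consider an $M$-curve of odd degree with a deep nest. Denote by $l_\pm$
the number of its non-empty ovals of sign $\pm$, and by $\lambda_\pm$ the
number of its empty ovals of sign $\pm$. Let $\pi^S_s$ count the pairs formed
by an oval of sign $S$ and an empty oval of sign $s$ inside it. Then}
\[
\pi^+_- -\pi^+_+=l_+^2,\qquad
\pi^-_+ -\pi^-_- +\frac{\lambda_+-\lambda_-}{2}=l_-^2+l_- .
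\]
\end{description}

\section{Restrictions}

\subsection{Definitions and results}

From now on, $C_9$ is an $M$-curve of degree 9 with real scheme
(\ref{scheme}). Its non-empty ovals are $O_1$ and $O_2$, with $O_1$ inside
$O_2$. The $\gamma$ ovals inside $O_1$ are {\em inner}, and the other $\beta$
empty ovals are {\em median}. Put
\[
b=\sum_{X\ \mathrm{median}}s(X),\qquad c=\sum_{X\ \mathrm{inner}}s(X).
\]
With $\epsilon_i=s(O_i)$, the complex scheme of $C_9$ is
\[
\Big\langle\mathcal{J}\amalg
1_{\epsilon_2}\big\langle(\tfrac{\beta+b}{2})_+\amalg(\tfrac{\beta-b}{2})_-\amalg
1_{\epsilon_1}\langle(\tfrac{\gamma+c}{2})_+\amalg(\tfrac{\gamma-c}{2})_-
\rangle\big\rangle\Big\rangle .
\]
Mark a point inside each empty oval, with no three of the points collinear. We
use the same letter for the oval and its point.

\begin{definition}[\cite{flt}]
An {\em $O_1$-jump\/} consists of two median ovals $A,C$ and two inner ovals
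$B,D$ such that every path from $B$ to $D$ in the interior of $O_1$ meets the
line $AC$.
\end{definition}

The following are Theorems 1 and 2 of \cite{flt}.

\begin{theorem}
No $M$-curve of degree 9 has real scheme
$\langle\mathcal{J}\amalg 1\langle\beta\amalg 1\langle\gamma\rangle\rangle\rangle$
with $\beta+\gamma=26$ and $\beta,\gamma$ odd.
\end{theorem}

\begin{theorem}
The complex scheme of $C_9$ is restricted as follows.
\begin{enumerate}
\item If $C_9$ has an $O_1$-jump, then $(\epsilon_1,\epsilon_2,b,c)$ is
$(-,-,-6,6)$ or $(+,+,4,-4)$.
\item If it has none, then $(\epsilon_1,\epsilon_2,b,c)=(-,-,4,0)$.
\end{enumerate}
\end{theorem}

\subsection{Lemmas}

A line through an inner oval $B$ and another empty oval $X$ meets each of the
ovals $B,X,O_1,O_2$ in at least two points, and it meets $\mathcal{J}$. This
makes nine points, so B\'ezout's theorem gives:
\begin{itemize}
\item[$(*)$] {\em The line $BX$ is transversal to $C_9$. It meets each of
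$B,X,O_1,O_2$ twice and $\mathcal{J}$ once, and it has no other point, real or
imaginary, on $C_9$.}
\end{itemize}

In order to speak of the two sides of a line, we pass to the unit sphere
$S^2\subset\mathbb{R}^3$. The disc $\mathbb{R}P^2\setminus\mathcal{J}$ lifts to
two antipodal open discs $U$ and $-U$. Lift all ovals and marked points to $U$,
and let $U_1\subset U_2\subset U$ be the lifted interiors of $O_1$ and $O_2$.
The marked points are now vectors, and we put
\[
[XYZ]=\operatorname{sign}\det(X,Y,Z).
\]
This is $0$ if two of the points coincide, and $\pm1$ otherwise.

If $B$ and $D$ are inner, then by $(*)$ the line $BD$ meets the interior of
$O_1$ in a single segment. Hence {\em the shorter great-circle arc from $B$ to
$D$ lies in $U_1$}. It follows that median ovals $A,C$ and inner ovals $B,D$
form an $O_1$-jump if and only if
\begin{equation}\label{jump}
[ACB]\neq[ACD].
\end{equation}

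\begin{lemma}
If $B$ is an inner oval and $X$ is any other empty oval, then
\[
\sum_{Y\ \mathrm{empty}}s(Y)\,[BXY]=0 .
\]
\end{lemma}

{\em Proof:\/}
Take real affine coordinates in which $BX$ is the line at infinity. Let $H$ be
the closure of the chosen half of $\mathbb{C}C_9$. By $(*)$, every interior
point $z$ of $H$ lies in $\mathbb{C}^2\setminus\mathbb{R}^2$, so we may define
\[
\nu(z)=\frac{\im z}{|\im z|}\in S^1 .
\]
At a boundary point of $H$, choose a local parameter $t$ such that $H$ is given
by $\im t\geq0$. The curve has an expansion $z=z_0+at+\cdots$ at a finite
point, and $z=-a/t+z_0+\cdots$ at a point at infinity, with coefficients in
$\mathbb{R}^2$ and $a\neq0$. In both cases $\im z$ is a positive multiple of
$a+O(|t|)$ for $\im t>0$. So $\nu$ extends continuously to $H$, and on the real
affine curve it is the unit tangent vector. Since $\mathbb{R}C_9=\partial H$,
the degrees of $\nu$ on the components of $\mathbb{R}C_9$ add up to zero.

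By $(*)$, a component meeting the line at infinity consists of one or two
embedded affine arcs, and the two ends of each arc go to infinity in different
(possibly opposite) directions. Close up such an arc counterclockwise along a
large circle. In the limit, the circle contributes an angle
$\varphi\in(0,2\pi)$ to the turning of the tangent, and each of the two corners
contributes $\pi/2$. By Hopf's theorem, $\nu$ turns through
$\pi-\varphi\in(-\pi,\pi)$ along the arc. The degree on the component is thus
less than 1 in absolute value, so it is zero.

The remaining components are the empty ovals $Y\neq B,X$. On each of them the
degree is $\pm1$, according to the way it turns in the affine plane. The two
hemispheres bounded by the great circle $BX$ project onto this plane with
opposite orientations, because the antipodal map reverses the orientation of
$S^2$. So the degree on $Y$ is $s(Y)[BXY]$, up to a sign independent of $Y$.
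$\Box$

\begin{lemma}
If $C_9$ has an $O_1$-jump, then $b+c=0$.
\end{lemma}

{\em Proof:\/}
Let the median ovals $A,C$ and the inner ovals $B,D$ form a jump. Exchanging
$A$ and $C$ if necessary, assume $[ABC]=1$. We show that every empty oval $Y$
satisfies
\begin{equation}\label{four}
[ABY]+[BCY]+[CDY]+[DAY]=2 .
\end{equation}
This suffices: multiply (\ref{four}) by $s(Y)$ and sum over $Y$. Each of the
four lines passes through $B$ or $D$, so Lemma 1 gives $0=2(b+c)$.

Let $Y\neq A,B,C,D$, and let $Q$ be the conic through these five points. It is
non-singular, so its preimage in $S^2$ consists of two antipodal convex curves
$K$ and $-K$, each projecting bijectively onto $\mathbb{R}Q$. Say $B\in K$. We
claim that all five points lie on $K$.

The conic meets the five empty ovals in at least 10 points. It meets the line
$AC$ only at $A$ and $C$, which are outside $O_1$. By Definition 1, neither of
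its two arcs from $B$ to $D$ can stay in the interior of $O_1$. This gives at
least 4 intersections with $O_1$, counted with multiplicity. If one of the five
points were on $-K$, then $K$ would visit both $U_2$ and $-U_2$. It would then
cross each of the three circles $\partial U_2$, $\partial U$, $-\partial U_2$
at least twice. In total $Q\cdot C_9\geq10+4+6>18$, a contradiction. This
proves the claim.

Project an open hemisphere containing $K$ centrally onto a plane. Then $K$
becomes an ellipse, and the brackets become orientations of triangles. By
(\ref{jump}) and $[ABC]=1$, the polygon $ABCD$ is a positively oriented convex
quadrilateral inscribed in this ellipse. The fifth point $Y$ of the ellipse
lies beyond exactly one of its sides, so the left side of (\ref{four}) is
$1+1+1-1$. At a vertex of the quadrilateral, it is $1+1+0+0$. $\Box$

\begin{lemma}
If $C_9$ has a median oval but no $O_1$-jump, then $|c|\leq1$.
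\end{lemma}

{\em Proof:\/}
Fix a median oval $A$. For inner ovals, write $B<D$ if $[ABD]=1$. This is a
total order. Indeed, if $B<D<E<B$, then by Cramer's rule one of $\pm A$ is a
positive combination of $B,D,E$. So the boundary of the spherical triangle
$BDE$ separates $A$ from $-A$. But this boundary lies in $U_1$, whereas both
points lie in the connected set $S^2\setminus U_1$.

Let $B$ and $D$ be the first and the last inner oval (possibly equal). By
Lemma 1,
\[
\sum_Y s(Y)[ABY]=\sum_Y s(Y)[ADY].
\]
As there is no jump, (\ref{jump}) shows that each median oval contributes
equally to the two sides. The inner ovals contribute $c-s(B)$ to the left and
$-(c-s(D))$ to the right. Hence $2c=s(B)+s(D)$. $\Box$

\subsection{Proof of Theorems 1 and 2}

The signs of the empty ovals add up to $c$ inside $O_1$, and to
$b+c=\lambda_+-\lambda_-$ inside $O_2$. The number $b+c$ is even, being a sum
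of 26 signs.

If $(\epsilon_1,\epsilon_2)=(-,+)$, the first Orevkov formula reads
$-(b+c)=1$. If $(\epsilon_1,\epsilon_2)=(+,-)$, the second reads
$\frac32(b+c)=2$. Both are impossible. For $(+,+)$ the formulas read
$-(b+2c)=4$ and $b+c=0$, and for $(-,-)$ the second reads
$b+2c+\frac12(b+c)=6$. So one of the following holds:
\begin{align}
&\epsilon_1=\epsilon_2=+,\qquad (b,c)=(4,-4); \label{plus}\\
&\epsilon_1=\epsilon_2=-,\qquad 3b+5c=12. \label{minus}
\end{align}
In either case $b\neq0$, so there is a median oval.

If $C_9$ has an $O_1$-jump, then $b+c=0$ by Lemma 2. So we have either
(\ref{plus}), or (\ref{minus}) with $(b,c)=(-6,6)$.

If it has none, then $|c|\leq1$ by Lemma 3, which rules out (\ref{plus}). By
(\ref{minus}), $c$ is divisible by 3. Hence $(b,c)=(4,0)$.

This proves Theorem 2, with no assumption on the parity of $\gamma$. In all
three cases $c$ is even, and $\gamma\equiv c \pmod 2$. Theorem 1 follows.
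$\Box$

\medskip
{\em Remark.\/} A later result, not used above, shortens the list in Theorem 2.
Call an oval even or odd according to the number of ovals surrounding it. By
\cite[Theorem 1.1]{or3}, on an $M$-curve of degree 9 the positive odd ovals and
the negative even ovals number at least 10 in total. For $(-,-,-6,6)$ they
number $\frac{\beta-6}{2}+\frac{\gamma-6}{2}+1=8$, so this complex scheme does
not occur.

\end{document}
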